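\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}

\newcommand{\term}{\textbf}
\newcommand{\0}{\varnothing}
\renewcommand{\phi}{\varphi}
\def\N{\mathbb{N}}
\def\Cantor{2^\N}
\def\ZFC{\mathsf{ZFC}}
\def\lo{\mathrm{LO}}
\def\Fw{F_{\omega_1}}
\def\Fwrel{F_{\omega_1}^{\mathrm{rel}}}
\DeclareMathOperator{\wf}{wf}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Cl}{cl}

\title{The complexity of Borel graphability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An equivalence relation is \textit{Borel graphable} if its classes are the connected components of a Borel graph. Arant, Kechris and Lutz proved that the relation $\omega_1^x=\omega_1^y$ is Borel graphable exactly when some real is not constructible. We show that every $\Sigma^1_3$ statement arises in this way: it is equivalent, provably in $\ZFC$ and uniformly in its parameter, to the Borel graphability of an analytic equivalence relation whose classes are uncountable Borel sets. Hence Borel graphability is $\Sigma^1_3$-complete, which answers a question of theirs. Next, we show that the least diameter of a Borel graphing can be any of $2,3,\ldots,\infty$, that none of their six coding properties characterizes Borel graphability, and that an analytic equivalence relation with uncountable classes need not be Borel hypergraphable. Finally, we prove that every thin $\Sigma^1_1$ equivalence relation is Borel graphable if there are fewer than $\mathfrak p$ constructible reals, and that a non-constructible real does not suffice for this.
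\end{abstract}

\bigskip

\noindent{\bf (A)} A \term{graphing} of an equivalence relation $E$ is a graph whose connected components are the $E$-classes. Its \term{diameter} is the supremum of the diameters of these components. The following notion is due to Arant~\cite{Ara}.

\begin{definition}
An equivalence relation on a Polish space $X$ is \term{Borel graphable} if some Borel subset of $X^2$ is a graphing of it.
\end{definition}

The Borel graphable equivalence relations lie strictly between the Borel and the analytic ones. As a property of a code for an analytic equivalence relation, Borel graphability is $\Sigma^1_3$. Our main purpose is to show that it has no simpler description.

\medskip\noindent
{\bf (B)} The theory of these relations was developed by Arant, Kechris and Lutz~\cite{AKL}. Let $\omega_1^x$ be the least ordinal with no $x$-computable presentation, and define equivalence relations on $\Cantor$ and $\Cantor\times\Cantor$ by
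\begin{align*}
x\,\Fw\,y &\iff \omega_1^x=\omega_1^y,\\
(p,x)\,\Fwrel\,(q,y) &\iff p=q \text{ and } \omega_1^{p\oplus x}=\omega_1^{p\oplus y}.
\end{align*}
The earlier results closest to ours are the following.

\begin{enumerate}[(i)]
\item $\Fw$ is Borel graphable if and only if there is a non-constructible real, while $\Fwrel$ is never Borel graphable~\cite[Theorem 14, Corollary 23]{AKL}. So no single $\Pi^1_3$ formula provably expresses Borel graphability. This left open whether the property is $\Pi^1_3$, and Question~2 of~\cite{AKL} asks whether it is $\Sigma^1_3$-complete.

\item Isomorphism of countable structures has a Borel graphing of diameter at most $2$~\cite[Theorem 29]{AKL}. Hu~\cite{Hu} recently extended this to all orbit equivalence relations of Borel actions of Polish groups.

\item Lutz~\cite{Lut} found a relation which has a Borel graphing of diameter at most $4$ and none of diameter $2$. Whether a finite diameter can always be achieved is raised in the remark after Question~1 of~\cite{AKL}.
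\end{enumerate}

\noindent
{\bf (C)} Here is an outline of the paper. Section~\ref{sec:basics} collects the definitions and the known theorems that we use.

In Section~\ref{sec:admiss} we prove a uniform version of the positive half of (i). Fix a real $a$. Roughly, an analytic equivalence relation containing $\Fwrel$ is Borel graphable as soon as it merges, for each $p$, the classes whose ordinal is large enough to construct $a$ from $p$ (Theorem~\ref{thm:coding}). As in~\cite{AKL}, the coding is done by Kumabe--Slaman forcing. The new difficulty is that one Borel graph must also connect the classes in which $a$ is hyperarithmetic, although the level at which $a$ appears is unbounded.

Section~\ref{sec:complete} contains the main result, Theorem~\ref{thm:main}. For every $\Sigma^1_3$ formula $\phi(z)$ there is a uniformly $\Sigma^1_1(z)$ equivalence relation $E_z\supseteq\Fwrel$ which is Borel graphable if and only if $\phi(z)$ holds. Thus Borel graphability is $\Sigma^1_3$-complete, and so is the existence of a Borel graphing of diameter at most $d$, for each $d\geq2$. No hypothesis beyond $\ZFC$ is used.

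In Section~\ref{sec:structure} we show that every $d\in\{2,3,\ldots,\infty\}$ is the least diameter of a Borel graphing of some equivalence relation. We also answer the questions of~\cite{AKL} about coding properties and hypergraphs. In Section~\ref{sec:thin} we ask how far (i) extends from $\Fw$ to all thin equivalence relations. The Appendix proves the form of Kumabe--Slaman forcing needed in Section~\ref{sec:admiss}.


\section{Basic notions and tools}
\label{sec:basics}

A real is an element of $\Cantor$. We identify countable objects, and pairs of reals, with reals by computable codings. We write $\leq_T$ and $\leq_h$ for Turing and hyperarithmetic reducibility, and $\ZFC^-$ for $\ZFC$ with Collection and without Power Set. The \term{fiber} of a product $\Cantor\times Y$ over $p$ is $\{p\}\times Y$.

If an analytic set $A$ is presented as the projection of a Borel set $C$, a \term{witness} to $x\in A$ is any $w$ with $(x,w)\in C$. When $A$ is $\Sigma^1_1(a)$, we take $C$ to be $\Delta^1_1(a)$. An \term{unfolding} of an equivalence relation $E$ on $X$ is such a presentation $C\subseteq X^2\times\Cantor$ which is symmetric in the first two coordinates and makes every real a witness to $xEx$.

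\begin{definition}[\cite{AKL}]
An analytic equivalence relation $E$ has the \term{Borel witness coding property} if, for some unfolding and some Borel function $f$, every point $x$ and real $b$ admit a point $y\,E\,x$ such that $f(y)$ computes $b$ and a witness to $xEy$. For the \term{Borel coding property} we only require $b\leq_T f(y)$. For the \term{Borel pair-coding property} we only require $b\leq_T f(x,y)$. The \term{weak} versions of these properties replace computability from $f(y)$ or $f(x,y)$ by hyperarithmetic reducibility to $y\oplus c$ or $x\oplus y\oplus c$, for a fixed real $c$.
\end{definition}

Of these six properties, Borel witness coding is the strongest and weak Borel pair-coding is the weakest.

\begin{theorem}[{\cite[Proposition 10, Theorem 52]{AKL}}]
\label{thm:akl}
Let $E$ be an analytic equivalence relation on $\Cantor$.
\begin{enumerate}[(1)]
\item If $E$ has the Borel witness coding property, it has a Borel graphing of diameter at most $2$.
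\item If $E$ is Borel graphable and all its classes are uncountable, it has the weak Borel pair-coding property.
\end{enumerate}
\end{theorem}

The graph in (1) joins $x\neq y$ when $f(x)$ or $f(y)$ computes a point $v$ and witnesses to $xEv$ and $vEy$. So it is $\Delta^1_1(a)$ if $f$ and the unfolding are.

Our linear orders have fields contained in $\N$. The space of those with field $\N$ is $\lo$, and $S_\infty$ acts on it by relabelling. Points in the well-founded part of a binary relation carry their usual ordinal \term{rank}. For a linear order $I$, we write $\wf(I)$ for the order type of its well-founded part, and $I_{<n}$ and $I_{\leq n}$ for the initial segments determined by $n\in I$. Note that $I\leq_T q$ implies $\wf(I)\leq\omega_1^q$. The order type of a wellorder $I$ is $|I|$, and that of the rationals is $\eta$. An \term{epsilon number} is an ordinal $\lambda$ with $\omega^\lambda=\lambda$. Every $\omega_1^q$ is one.

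We use the following classical facts; see~\cite{Sac} for background.

\begin{theorem}
\label{thm:hyp}
Let $q$ and $a$ be reals.
\begin{enumerate}[(1)]
\item \textup{(Spector)} The ranks of a $\Sigma^1_1(q)$ set of well-founded relations on $\N$ are bounded below $\omega_1^q$.
\item \textup{(Harrison~\cite{Har})} Some $u\in\lo$ computable from $q$ has order type $\omega_1^q\cdot(1+\eta)$.
\item \textup{(Kreisel; see~\cite[Chapter III]{Sac})} If $a\not\leq_h q$, then every nonempty $\Sigma^1_1(q)$ set has a member $w$ with $a\not\leq_h q\oplus w$.
\item \textup{(Thomason~\cite{Tho}, Hinman~\cite{Hin})} Comeager many $\pi\in S_\infty$ satisfy $\omega_1^{q\oplus\pi}=\omega_1^q$. If $a\not\leq_h q$, then comeager many satisfy $a\not\leq_h q\oplus\pi$.
\item \textup{(Kechris~\cite{Kec73})} The class $\Sigma^1_1(q)$ is closed under the quantifier ``for nonmeager many $\pi\in S_\infty$.''
\end{enumerate}
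\end{theorem}

By (4), all classes of $\Fwrel$ are uncountable. We also need two facts about the logic $\mathcal L_{\omega_1\omega}$.

\begin{theorem}
\label{thm:logic}
\leavevmode
\begin{enumerate}[(1)]
\item \textup{(Vaught~\cite{Vau})} If $A\subseteq\lo$ is $\mathbf\Sigma^0_\rho$, then the set $A^\triangle$ of all $u$ such that $\pi\cdot u\in A$ for nonmeager many $\pi$ is defined by a sentence of quantifier rank at most $\omega\cdot\rho$.
\item \textup{(Karp~\cite{Kar})} All linear orders $\omega^\zeta\cdot J$, where $J$ has a least element, satisfy the same sentences of quantifier rank at most $\zeta$.
\end{enumerate}
\end{theorem}

This form of (2) follows by induction on $\zeta$. For $\beta<\zeta$, a point cuts such an order into $(\omega^\beta\cdot J_0+\rho)+1+\omega^\beta\cdot J_1$, where $\rho<\omega^\beta$, the order $J_1$ has a least element, and $J_0$ is empty or has a least element. In the back-and-forth game, one answers with the point of rank $\rho$ or $\omega^\beta+\rho$, respectively.


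\section{Countable admissible ordinals}
\label{sec:admiss}

The following ordinal measures how long it takes to construct a real $a$ from a real $p$:
\[
\delta_a(p)=\sup\{\omega_1^{p\oplus x}\mid x\in\Cantor,\ a\not\leq_h p\oplus x\}\leq\omega_1,
\]
where $\sup\0=0$. The goal of this section is the next theorem.

\begin{theorem}
\label{thm:coding}
Let $a$ be a real and let $E\supseteq\Fwrel$ be an analytic equivalence relation on $\Cantor\times\Cantor$. Suppose that for all $p,x,y$,
\begin{equation}
\label{eq:merge}
\omega_1^{p\oplus x}>\delta_a(p)\ \text{ and }\ \omega_1^{p\oplus y}>\delta_a(p)\quad\Longrightarrow\quad(p,x)\,E\,(p,y).
\end{equation}
Then $E$ has the Borel witness coding property. If $E$ is $\Sigma^1_1(a)$, it has a $\Delta^1_1(a)$ graphing of diameter at most $2$.
\end{theorem}

To apply it we need a lower bound for $\delta_a(p)$.

\begin{lemma}
\label{lem:delta}
Let $M$ be a countable transitive model of $\ZFC^-$ with $p\in M$ and $a\notin M$. Then $\delta_a(p)$ is at least the height of $M$. In particular, if $a\notin L[p]$ then $\delta_a(p)=\omega_1$.
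\end{lemma}

\begin{proof}
Let $\xi\in M$ be an infinite ordinal. Two mutually $M$-generic bijections $\N\to\xi$ give presentations $x_0,x_1$ of $\xi$ with $M[x_0]\cap M[x_1]=M$. Choose $i$ with $a\notin M[x_i]$. Since $M[x_i]$ is closed downward under $\leq_h$, we have $a\not\leq_h p\oplus x_i$, and so $\xi<\omega_1^{p\oplus x_i}\leq\delta_a(p)$. For the last sentence, note that $L_\beta[p]\models\ZFC^-$ for unboundedly many $\beta<\omega_1$.
\end{proof}

Before the proof of the theorem, we record a consequence which identifies exactly the parameters that can define a graphing. The two results in (i) of the introduction follow from the cases $P=\{0\}$ and $P=\Cantor$.

\begin{corollary}
\label{cor:P}
Let $P\subseteq\Cantor$ be $\Delta^1_1(a)$. The restriction of $\Fwrel$ to $P\times\Cantor$ has a $\Delta^1_1(a)$ graphing if and only if $a\notin L[p]$ for every $p\in P$. In particular, $\Fw$ has a $\Delta^1_1(a)$ graphing if and only if $a\notin L$.
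\end{corollary}

\begin{proof}
Suppose $a\notin L[p]$ for all $p\in P$. Enlarge $\Fwrel$ by making the fiber over each $p\notin P$ a single class. By Lemma~\ref{lem:delta}, this relation satisfies~\eqref{eq:merge}. Apply Theorem~\ref{thm:coding} and restrict the graph to $P\times\Cantor$.

Conversely, suppose that there is a $\Delta^1_1(a)$ graphing and that $a\in L[p]$ for some $p\in P$. By Shoenfield absoluteness, the relation $\omega_1^{p\oplus x}=\omega_1^{p\oplus y}$ is Borel graphable in $L[p]$. This contradicts the relativization to $p$ of~\cite[Proposition 25]{AKL}, which says that $\Fw$ is not Borel graphable when all reals are constructible.
\end{proof}

\subsection{Rankings}

We first describe a certificate for an upper bound on $\omega_1^y$. Let $\prec^y_e$ be the $e$th binary relation on $\N$ which is computably enumerable in $y$.

\begin{definition}
A \term{ranking} of a real $y$ along a linear order $I$ is a family $H=(H_n)_{n\in I}$ of subsets of $\N^2$ such that $(e,k)\in H_n$ if and only if
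\begin{enumerate}[(a)]
\item $(e,k)\notin H_m$ for all $m<_I n$, and
\item for every $j\prec^y_e k$ there is $m<_I n$ with $(e,j)\in H_m$.
\end{enumerate}
\end{definition}

This is an arithmetical condition on $(y,I,H)$. If $n$ has rank $\xi$ in $I$, then by induction $(e,k)\in H_n$ exactly when $k$ has rank $\xi$ in $\prec^y_e$.

\begin{lemma}
\label{lem:ranking}
If $y$ has a ranking along an ill-founded order $I$, then $\omega_1^y\leq\wf(I)$.
\end{lemma}

\begin{proof}
Otherwise some $k$ has rank exactly $\wf(I)$ in some $\prec^y_e$. Let $J$ be the complement of the well-founded part of $I$. Then $(e,k)\notin H_m$ for $m\notin J$, and (b) holds for every $n\in J$. So for $n\in J$,
\[
(e,k)\in H_n\iff (e,k)\notin H_m\text{ for all $m\in J$ below $n$}.
\]
This is Yablo's paradox. The equivalence implies that $(e,k)\in H_n$ for some $n\in J$. Take $m\in J$ below $n$. Then the right side holds at $m$ and the left side fails.
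\end{proof}

A \term{labelling} is a function $g\colon 2^{<\N}\to\{0,1,\bot\}$. For a real $a$, let $g(a)$ be the finite or infinite binary sequence obtained by listing the values of $g$ along $a$ and deleting each $\bot$. We want labellings $g$ such that $g(a)$ contains a ranking of $q\oplus g$.

The forcing relation for this task is built by recursion along $I$. In the Appendix we define an arithmetical operator $\Gamma$. A \term{forcing hierarchy} for $q$ along $I$ is a family of reals $W=(W_n)_{n\in I}$ such that
\[
W_n=\Gamma(q,I_{<n},W_{<n})\qquad\text{for all }n\in I.
\]
Here $W_{<n}$ is the join of the $W_m$ with $m<_In$, and $W_{\leq n}$ is defined likewise. Along a wellorder $I$ there is a unique forcing hierarchy, and it is hyperarithmetic in $q\oplus I$. The only other facts we need about $\Gamma$ are the following, which are proved in the Appendix.

\begin{proposition}
\label{prop:join}
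Let $W$ be a forcing hierarchy for $q$ along a linear order $I\leq_T q$, which may be empty or ill-founded.
\begin{enumerate}[(1)]
\item Suppose there is no $n\in I$ such that $a$ is arithmetical in $q\oplus W_{\leq n}$. Then for every real $b$ there are a labelling $g$ and a ranking $H$ of $q\oplus g$ along $I$ with $g(a)=b\oplus H$.
\item If $a\leq_h q$ and $\wf(I)=\omega_1^q$, then $a$ is arithmetical in $q\oplus W_{\leq n}$ for some $n$ in the well-founded part of $I$.
\end{enumerate}
\end{proposition}

\subsection{Generic presentations of ordinals}

Fix $a$. By Proposition~\ref{prop:join}, we can code along an order for as long as $a$ has not appeared in the forcing hierarchy. We now show that, for generic presentations, the first ordinal at which $a$ appears is not an epsilon number. This will let us stop just short of it. The use of generic presentations together with back-and-forth relations follows Knight~\cite{Kni}.

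For $u\in\lo$ and $n$ in the well-founded part of $u$, let $W^{p,u}_{\leq n}$ be the forcing hierarchy for $p\oplus u$ along $u_{\leq n}$, and let $W^{p,u}_n$ be its last term.

\begin{definition}
An order $u\in\lo$ \term{reveals} $a$ over $p$ if $a$ is arithmetical in $p\oplus u\oplus W^{p,u}_{\leq n}$ for some $n$ in the well-founded part of $u$. The order type of $u$ is \term{$p$-bad} if $\pi\cdot u$ reveals $a$ over $p$ for nonmeager many $\pi\in S_\infty$.
\end{definition}

\begin{lemma}
\label{lem:bad}
\leavevmode
\begin{enumerate}[(1)]
\item If an ordinal $\xi$ is $p$-bad, then $\delta_a(p)\leq\xi$.
\item Let $\lambda$ be a countable epsilon number. If $\lambda$ or $\lambda\cdot(1+\eta)$ is $p$-bad, then so is some ordinal less than $\lambda$.
\item There is a $\Sigma^1_1(a)$ relation $R(p,I)$ which holds exactly when the linear order $I$ is ill-founded or some ordinal $\xi\leq\omega^{|I|+\omega}$ is $p$-bad.
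\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\xi<\omega_1^{p\oplus x}$, and let $u\leq_T p\oplus x$ present $\xi$. Whenever $\pi\cdot u$ reveals $a$ over $p$, we have $a\leq_h p\oplus x\oplus\pi$. This happens for nonmeager many $\pi$, so $a\leq_h p\oplus x$ by Theorem~\ref{thm:hyp}(4).

(2) For $\xi<\lambda$ and $n\in\N$, let $A_{\xi,n}$ be the set of $u\in\lo$ such that $n$ has rank $\xi$ in $u$ and $a$ is arithmetical in $p\oplus u\oplus W^{p,u}_{\leq n}$. Since $\Gamma$ is arithmetical, induction on $\xi$ shows that the conditions ``$n$ has rank $\xi$ in $u$'' and ``$n$ has rank $\xi$ in $u$ and $i\in W^{p,u}_n$'' define sets of Borel rank less than $\omega\cdot(\xi+1)$. Taking a union over arithmetical definitions, we see that $A_{\xi,n}$ is $\mathbf\Sigma^0_{\omega\cdot(\xi+1)}$.

Let $u$ present the given $p$-bad order type. Since $\wf(u)=\lambda$ is countable, $u\in A_{\xi,n}^\triangle$ for some $\xi<\lambda$ and $n$. By Theorem~\ref{thm:logic}(1), this set is defined by a sentence of quantifier rank at most $\zeta=\omega^2\cdot(\xi+1)<\lambda$. As $\lambda=\omega^\zeta\cdot\lambda$, the order $u$ has the form $\omega^\zeta\cdot J$, where $J$ has a least element. By Theorem~\ref{thm:logic}(2), the presentations of $\omega^\zeta$ also belong to $A_{\xi,n}^\triangle$. So the ordinal $\omega^\zeta<\lambda$ is $p$-bad.

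(3) Consider the condition that, for some $n$, there is a forcing hierarchy $W$ for $p\oplus u$ along $u_{\leq n}$ with $a$ arithmetical in $p\oplus u\oplus W$. It is $\Sigma^1_1(a)$ in $(p,u)$, and for a wellorder $u$ it says that $u$ reveals $a$ over $p$. By Theorem~\ref{thm:hyp}(5), there is therefore a $\Sigma^1_1(a)$ relation $R_0(p,v)$ which, for wellorders $v\in\lo$, says that $|v|$ is $p$-bad. Let $R(p,I)$ say that $I$ is ill-founded or that some $v\in\lo$ with $R_0(p,v)$ embeds into $\omega^{I+\omega}$. Here $\omega^{I+\omega}$ is the order of formal Cantor normal forms, which is uniformly computable from $I$.
\end{proof}

\subsection{The coding argument}

The idea is to use a ranking along an order $I$ as a certificate of equivalence without knowing whether $I$ is well-founded. If $I$ is ill-founded, the ranking shows that two admissible ordinals are equal. If $I$ is well-founded, $R(p,I)$ shows that both are above $\delta_a(p)$.

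\begin{proof}[Proof of Theorem~\ref{thm:coding}]
By Lemma~\ref{lem:bad}(1), if $I\leq_T p\oplus u$ is a wellorder and $R(p,I)$ holds, then
\begin{equation}
\label{eq:top}
\delta_a(p)\leq\omega^{|I|+\omega}<\omega_1^{p\oplus u}.
\end{equation}
Let $B$ be the set of points $(p,u\oplus g)$, with $u$ a real and $g$ a labelling, such that $g(a)$ is infinite and, for some linear order $I\leq_T p\oplus u$, computes both a witness to $R(p,I)$ and a ranking of $(p\oplus u)\oplus g$ along $I$. This set is $\Delta^1_1(a)$.

\medskip\noindent\textit{Claim 1. If $(p,u\oplus g)\in B$, then $(p,u\oplus g)\,E\,(p,u)$.}

Take $I$ as in the definition of $B$. If $I$ is ill-founded, Lemma~\ref{lem:ranking} gives
\[
\omega_1^{p\oplus u\oplus g}\leq\wf(I)\leq\omega_1^{p\oplus u}\leq\omega_1^{p\oplus u\oplus g},
\]
so the two points are $\Fwrel$-equivalent. If $I$ is well-founded, apply~\eqref{eq:top} and~\eqref{eq:merge}.

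\medskip\noindent\textit{Claim 2. Every $(p,x)$ is $E$-equivalent to a point $(p,u)$ such that, for every real $b$, some labelling $g$ satisfies $(p,u\oplus g)\in B$ and $b\leq_T g(a)$.}

It is enough to find $u$ with $(p,u)\,E\,(p,x)$, an order $I\leq_T p\oplus u$ with $R(p,I)$, and a forcing hierarchy for $p\oplus u$ along $I$ which satisfies the hypothesis of Proposition~\ref{prop:join}(1). We can then apply that proposition to the join of $b$ and a witness to $R(p,I)$. Put $\alpha=\omega_1^{p\oplus x}$.

\medskip\noindent\textit{Case 1: no ordinal below $\alpha$ is $p$-bad.} Let $v\leq_T p\oplus x$ have order type $\alpha\cdot(1+\eta)$. By Lemma~\ref{lem:bad}(2), this type is not $p$-bad. So by Theorem~\ref{thm:hyp}(4) we can choose $\pi$ such that $\omega_1^{p\oplus x\oplus\pi}=\alpha$ and $u=\pi\cdot v$ does not reveal $a$ over $p$. Put $q=p\oplus u$. Then
\[
\alpha=\wf(u)\leq\omega_1^q\leq\omega_1^{p\oplus x\oplus\pi}=\alpha,
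\]
so $(p,u)\,E\,(p,x)$.

The set of $n$ such that $q$ has a forcing hierarchy along $u_{\leq n}$ is $\Sigma^1_1(q)$ and contains the well-founded part of $u$. By Theorem~\ref{thm:hyp}(1), it also contains some $n$ outside that part. Let $I=u_{\leq n}$. This order is ill-founded, so $R(p,I)$ holds. Since $\wf(I)=\omega_1^q$ and $u$ does not reveal $a$, Proposition~\ref{prop:join}(2) gives $a\not\leq_h q$. Theorem~\ref{thm:hyp}(3) now provides a forcing hierarchy $W$ along $I$ with $a\not\leq_h q\oplus W$, as required.

\medskip\noindent\textit{Case 2: some ordinal below $\alpha$ is $p$-bad.} Let $\xi$ be the least one, and let $\zeta$ satisfy $\omega^\zeta\leq\xi<\omega^{\zeta+1}$. By Lemma~\ref{lem:bad}(2), $\xi$ is not an epsilon number, so $\zeta<\xi$.

If $\zeta$ is finite, take $u=0$ and let $I$ be empty. If $\zeta$ is infinite, it is not $p$-bad, so it has a presentation $u\in\lo$ which does not reveal $a$ over $p$; take $I=u$. In both cases the unique forcing hierarchy for $p\oplus u$ along $I$ satisfies the hypothesis of Proposition~\ref{prop:join}(1). Also $\xi\leq\omega^{|I|+\omega}$, so $R(p,I)$ holds. Finally, $\omega_1^{p\oplus u}>\delta_a(p)$ by~\eqref{eq:top}, and $\alpha>\xi\geq\delta_a(p)$ by Lemma~\ref{lem:bad}(1). Hence $(p,u)\,E\,(p,x)$ by~\eqref{eq:merge}. This proves Claim~2.

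\medskip\noindent\textit{The unfolding.} Start with any unfolding $C_0$ of $E$. For $y=(p,u\oplus g)\in B$, write $r(y)=(p,u)$. Obtain $C$ by adding to $C_0$ the triples $(y',y,w)$ and $(y,y',w)$ whenever $y\in B$ and $(y',r(y),w)\in C_0$. By Claim~1, $C$ is an unfolding of $E$. Define $f(p,u\oplus g)=g(a)$ on $B$, and $f=0$ elsewhere.

Given $(p,x)$ and $b$, take $u$ from Claim~2 and a $C_0$-witness $w$ to $(p,x)\,E\,(p,u)$. Claim~2 gives $y\in B$ with $r(y)=(p,u)$ and $b\oplus w\leq_T f(y)$. Since $w$ is a $C$-witness to $(p,x)\,E\,y$, this is the Borel witness coding property. If $E$ is $\Sigma^1_1(a)$, then $C$ and $f$ can be taken to be $\Delta^1_1(a)$, and Theorem~\ref{thm:akl}(1) gives the required graphing.
\end{proof}


\section{$\Sigma^1_3$-completeness}
\label{sec:complete}

We come to the main result.

\begin{theorem}
\label{thm:main}
Let $\phi(z)$ be a $\Sigma^1_3$ formula. There are equivalence relations $E_z\supseteq\Fwrel$ on $\Cantor\times\Cantor$, defined by one $\Sigma^1_1$ formula in the real parameter $z$, whose classes are all uncountable and Borel, such that for every $z$ the following are equivalent.
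\begin{enumerate}[(1)]
\item $\phi(z)$ holds.
\item $E_z$ has the Borel witness coding property.
\item $E_z$ has a Borel graphing of diameter at most $2$.
\item $E_z$ is Borel graphable.
\item $E_z$ has the weak Borel pair-coding property.
\end{enumerate}
\end{theorem}

For example, there is a $\Sigma^1_1$ equivalence relation which is Borel graphable if and only if $0^\#$ exists. There is another for the countability of $\omega_1^L$, and another for the existence of a random real over $L$. The theorem also answers Question~2 of~\cite{AKL}.

\begin{corollary}
The set of codes for Borel graphable analytic equivalence relations on $\Cantor$ is $\Sigma^1_3$-complete. For each finite $d\geq2$, the same is true of the set of codes for those with a Borel graphing of diameter at most $d$.
\end{corollary}

\begin{proof}
To say that a Borel code defines a graphing of $E$, or one of diameter at most $d$, is $\Pi^1_2$: apart from a $\Pi^1_1$ condition, it asserts that two analytic sets are equal. So these sets are $\Sigma^1_3$. By Theorem~\ref{thm:main}, the computable map sending $z$ to a code for $E_z$ reduces $\{z\mid\phi(z)\}$ to each of them. For a boldface $\mathbf\Sigma^1_3$ set, include its parameter in $z$ to get a continuous reduction.
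\end{proof}

We now define $E_z$. Let $\beta_z(p)$ be the least countable ordinal $\beta$ such that
\[
z\in L_\beta[p]\quad\text{and}\quad L_\beta[p]\models\ZFC^-+\neg\phi(z),
\]
and let $\beta_z(p)=\omega_1$ if there is none. Call $(p,x)$ \term{high} if $\omega_1^{p\oplus x}>\beta_z(p)$, and \term{low} otherwise. Two points are $E_z$-equivalent if they lie in the same fiber and are both high or both low.

Clearly $E_z\supseteq\Fwrel$, so the classes are uncountable. A point $(p,x)$ is high exactly when $p\oplus x$ computes a presentation of $\beta_z(p)$. The presentations of a fixed ordinal form a Borel set, so the classes are Borel.

\begin{lemma}
The relation $E_z$ is $\Sigma^1_1$, uniformly in $z$.
\end{lemma}

\begin{proof}
The statement ``$u$ is a wellorder of type $\beta_z(p)$'' is $\Pi^1_1$ in $(u,p,z)$. Indeed, for a wellorder $u$, codes for the levels $L_\xi[p]$ with $\xi\leq|u|$, and for their satisfaction relations, are uniformly hyperarithmetic in $u\oplus p$.

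Now $(p,x)$ is high and $(p,y)$ is low if and only if, for some $e$, the $e$th program with oracle $p\oplus x$ computes a wellorder $u$ of type $\beta_z(p)$, and no order computable from $p\oplus y$ is isomorphic to $u$. This is $\Pi^1_1$. Hence so is the complement of $E_z$.
\end{proof}

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) follow from Theorem~\ref{thm:akl}. The next two propositions complete the proof of Theorem~\ref{thm:main}.

\subsection{When $E_z$ is not Borel graphable}

\begin{proposition}
If $\phi(z)$ fails, then $E_z$ does not have the weak Borel pair-coding property.
\end{proposition}

\begin{proof}
Let $c$ be any oracle and put $p=c\oplus z$. By Shoenfield absoluteness, the $\Pi^1_3$ statement $\neg\phi(z)$ holds in $L[p]$. So it holds in $L_{\omega_1}[p]$, which is a model of $\ZFC^-$ with the same reals. By condensation, $\beta=\beta_z(p)$ is countable. Since $L_\beta[p]\models\ZFC^-$, we have $\omega_1^p\leq\beta$, so $(p,0)$ is low.

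Let $b$ present $\beta$. If $(p,y)\,E_z\,(p,0)$, then $\omega_1^{p\oplus y}\leq\beta<\omega_1^b$, and hence $b\not\leq_h p\oplus y$. But $p\oplus y$ computes both points and the oracle $c$. So $c$ does not witness the weak Borel pair-coding property.
\end{proof}

\subsection{When $E_z$ is Borel graphable}

\begin{proposition}
If $\phi(z)$ holds, then $E_z$ has the Borel witness coding property.
\end{proposition}

\begin{proof}
Write $\phi(z)$ as $\exists a\,\psi(z,a)$ with $\psi$ a $\Pi^1_2$ formula, and fix $a$ such that $\psi(z,a)$ holds. By Theorem~\ref{thm:coding}, it suffices to check~\eqref{eq:merge} for this $a$.

If $\beta_z(p)=\omega_1$, the fiber over $p$ is a single class. Suppose that $\beta=\beta_z(p)$ is countable. If $a$ belonged to $L_\beta[p]$, this model would satisfy $\psi(z,a)$, because $\Pi^1_2$ statements pass down to transitive models of $\ZFC^-$. Since it satisfies $\neg\phi(z)$, we conclude that $a\notin L_\beta[p]$. Lemma~\ref{lem:delta} gives $\delta_a(p)\geq\beta$. So all points $(p,x)$ with $\omega_1^{p\oplus x}>\delta_a(p)$ are high, and are therefore equivalent.
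\end{proof}


\section{Structural properties}
\label{sec:structure}

The three examples in this section share a design. Each fiber is indexed by a real $c$ and defeats the Borel object coded by $c$. If $c$ is not a Borel code, the fiber is made into a single class, which keeps the relation analytic. This way of diagonalizing comes from~\cite[Theorem 53]{AKL} and~\cite{Lut}.

Let $D$ be the $\Pi^1_1$ set of reals $c=c_0\oplus c_1$ such that $c_0$ is a sequence of Borel codes, that is, well-founded labelled trees, for subsets of $\Cantor$. The real $c_1$ is only padding. Each $c\in D$ defines a Borel function $f_c\colon\Cantor\to\Cantor$, one bit at a time, and every Borel function arises in this way.

For arbitrary $c$ and $x$, an \term{evaluation} of $c$ at $x$ is an assignment $h$ of truth values to the nodes of the trees which obeys their labels at the input $x$. This is an arithmetical condition. Let $\val(h)$ be the sequence of values at the roots. If $c\in D$, there is exactly one evaluation $h$; it is hyperarithmetic in $c\oplus x$, and $\val(h)=f_c(x)$. We write $Q(c,h)$ when $h$ is an evaluation of $c$ at $c$, and $h_c$ for the unique such $h$ when $c\in D$.

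Let $Y$ be a copy of Cantor space. We let each real $v$ code a meager set $M(v)\subseteq Y^n$: the real lists a sequence of closed sets, and $M(v)$ is the union of those which are nowhere dense. Let $\mathcal K$ be the space of nonempty compact subsets of $\Cantor$. We use the following facts from~\cite[8.8, 16.1, 18.7, 19.1]{Kec95}. Category quantifiers preserve Borelness. A Borel set with comeager sections has a Borel uniformization. Given meager sets $M_n\subseteq(\Cantor)^n$, comeager many $K\in\mathcal K$ are perfect, nowhere dense and \term{free} for each $M_n$, meaning that no $n$-tuple of distinct points of $K$ lies in $M_n$.

\begin{lemma}
\label{lem:meager}
Let $n\geq2$ and let $G\subseteq\Cantor\times Y^n$ be Borel. There is a Borel function $f$ such that $\bar y\in M(f(c))$ whenever $\bar y\in G_c$ and $\{y\mid(y_1,\ldots,y_{n-1},y)\in G_c\}$ is meager.
\end{lemma}

\begin{proof}
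The set $A$ of such pairs $(c,\bar y)$ is Borel, and each $A_c$ is meager by the Kuratowski--Ulam theorem. For any Borel set $A\subseteq\Cantor\times Y^n$ there are Borel maps giving a code for an open set $U_c$ and a real $f(c)$ with $A_c\mathbin{\triangle}U_c\subseteq M(f(c))$. Indeed, this holds for open sets, and the usual proof of the Baire property shows that it passes to complements and countable unions. In our case each $U_c$ is meager, hence empty.
\end{proof}

\subsection{Diameter}

\begin{theorem}
\label{thm:diameter}
Let $d\in\{2,3,\ldots,\infty\}$. There is an equivalence relation, with all classes uncountable and Borel, which has a Borel graphing of diameter $d$ and all of whose Borel graphings have a component of diameter at least $d$.
\end{theorem}

\begin{proof}
We arrange a class in layers $K_0,K_1,\ldots$. Two points from consecutive layers will jointly compute $h_c$, while two points from distant layers will form a generic pair.

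\medskip\noindent\textit{The construction.} Let $Y=(\Cantor)^3$, and let $+$ be bitwise addition modulo $2$. Given $h\in\Cantor$, $r\in(\Cantor)^\N$ and $P\in\mathcal K^\N$, put
\[
K_i=\{r_i\}\times\{r_{i+1}+h\}\times P_i\subseteq Y.
\]
We require that the $r_i$ be distinct, that the $P_i$ be perfect, and that
\begin{equation}
\label{eq:layers}
(K_i\times K_j)\cap M(\val(h))=\0\qquad\text{whenever }|i-j|\geq2.
\end{equation}
These requirements are Borel in $(h,r,P)$, and for each $h$ they hold for comeager many $(r,P)$. To check this for~\eqref{eq:layers}, fix $i,j$ and a closed nowhere dense set $F\subseteq Y^2$. The condition $(K_i\times K_j)\cap F=\0$ is open by compactness. For density, approximate $P_i$ and $P_j$ by finite sets. Since $i,i+1,j,j+1$ are distinct, the six coordinates of a point of $K_i\times K_j$ can be varied independently. So each of these finitely many points avoids $F$ for a dense open set of choices of $r$ and of the elements of $P_i$ and $P_j$.

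Choose $(r,P)$ as a Borel function of $h$, and write $K_i(h)$ for the resulting layers. Let $K(h)$ be the union of the $K_i(h)$ over natural numbers $i\leq d$. It is meager in $Y$.

The space is $\Cantor\times(Y\sqcup\Cantor)$, and we call points of the second summand \term{hubs}. Define a Borel graph $G$ by placing the following edges in the fiber over $c$.
\begin{enumerate}[(1)]
\item Join $y=(y_0,y_1,y_2)$ to $y'=(y'_0,y'_1,y'_2)$ if $h=y_1+y'_0$ satisfies $Q(c,h)$, and $y\in K_i(h)$ and $y'\in K_{i+1}(h)$ for some $i<d$.
\item Join each hub $h$ satisfying $Q(c,h)$ to every other point outside $K(h)$.
\item Join each hub which is a witness to $c\notin D$ to every other point.
\end{enumerate}
Let $E$ be the connectedness relation of $G$.

\medskip\noindent\textit{Verification.} If $c\notin D$, the fiber is one component, of diameter at most $2$. If $c\in D$, the edges of type (1) are exactly the pairs from consecutive layers of $K(h_c)$. So $K(h_c)$ is a component of diameter $d$, and the rest of the fiber is a component of diameter $2$.

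Let $G'$ be any Borel graphing of $E$. Apply Lemma~\ref{lem:meager} to the set of $(c,y,y')\in\Cantor\times Y^2$ with $(c,y)\,G'\,(c,y')$, and choose $c\in D$ such that $f_c$ is the resulting function. The $G'$-neighbors of a point of $K(h_c)$ lie in the meager set $K(h_c)$. So every $G'$-edge in this class belongs to $M(f_c(c))=M(\val(h_c))$. By~\eqref{eq:layers}, such an edge changes the layer by at most one. Hence this component of $G'$ has diameter at least $d$.
\end{proof}

\subsection{Coding properties}

Section~5.3 of~\cite{AKL} ends by asking whether Borel graphability is equivalent to one of the coding properties when all classes are uncountable. Theorem~53 of that paper excludes Borel witness coding and Borel coding. The next result excludes the other four.

\begin{proposition}
There is an analytic equivalence relation, with all classes uncountable, which has the Borel coding property and the weak Borel witness coding property but is not Borel graphable.
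\end{proposition}

\begin{proof}
Each fiber is $(\Cantor\times2)\sqcup\{*\}$. Over $c\notin D$ there is one class. Over $c\in D$ there are two, namely
\[
A_c=\{*\}\cup\{(b,i)\mid i=f_c(c\oplus b)(0)\}
\]
and its complement. A witness to equivalence is either a witness to $c\notin D$ or a list of the relevant evaluations, so the relation is analytic.

For every $b$, each class contains $(b,0)$ or $(b,1)$. This gives the Borel coding property. For weak witness coding, choose $b$ to compute the given point, the real to be coded and, if $c\notin D$, a witness to that fact. If $c\in D$, the required evaluations are hyperarithmetic in $c\oplus b$.

Suppose $G$ is a Borel graphing. Take a Borel function $f$ such that $f(c\oplus b)(0)=1$ exactly when $G$ joins $*$ to $(b,0)$ in the fiber over $c$. Choose $c\in D$ with $f_c=f$. If $f(c\oplus b)(0)=1$, then $*$ has a neighbor $(b,0)$ outside $A_c$, which is impossible. So this bit is always $0$. Then $A_c=\{*\}\cup(\Cantor\times\{0\})$, and $*$ has no neighbor in $A_c$, a contradiction.
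\end{proof}

\subsection{Hypergraphability}

An equivalence relation is \term{Borel hypergraphable} if its classes are the connected components of a Borel hypergraph whose hyperedges have bounded finite size. The following answers Question~4 of~\cite{AKL}. The proof does not use the bound on the size.

\begin{theorem}
\label{thm:hyper}
There is a $\Sigma^1_1$ equivalence relation, with all classes uncountable, which is not Borel hypergraphable.
\end{theorem}

\begin{proof}
Let $T(v)\subseteq\Cantor$ be the set of branches of the tree coded by $v$ if this set is nonempty, perfect and nowhere dense, and a fixed computable set of this kind otherwise. Define $E^*$ on $\Cantor\times\Cantor$ as follows. Over $c\notin D$ there is one class. Over $c\in D$ the classes are $T_c=T(\val(h_c))$ and its complement. Quantifying existentially over $h$ with $Q(c,h)$ shows that $E^*$ is $\Sigma^1_1$.

Consider a Borel hypergraph whose hyperedges are finite subsets of $E^*$-classes. For each $n\geq2$, apply Lemma~\ref{lem:meager} to the set of $(c,y_1,\ldots,y_n)$ such that the points $(c,y_i)$ are distinct and form a hyperedge. Call the resulting function $f^n$. By uniformization there is a Borel function $f$ such that $T(f(c))$ is free for $M(f^n(c))$, for all $c$ and $n$.

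Choose $c\in D$ with $f_c=f$. Since the class $T_c$ is meager, a hyperedge of size $n\geq2$ inside it would give a tuple in $M(f^n(c))$, contrary to freeness. So $T_c$ is not connected.
\end{proof}


\section{Thin equivalence relations}
\label{sec:thin}

An equivalence relation is \term{thin} if it has no perfect set of pairwise inequivalent points. The relation $\Fw$ is thin, and the relations $E_z$ are not. The next theorem shows that thin relations could not have been used in Theorem~\ref{thm:main}. We use Bell's theorem~\cite{Bel} that, in a $\sigma$-centered poset, any family of fewer than $\mathfrak p$ dense sets is met by a filter.

\begin{theorem}
\label{thm:thin}
If $L[z]$ has fewer than $\mathfrak p$ reals, then every thin $\Sigma^1_1(z)$ equivalence relation on $\Cantor$ has a Borel graphing of diameter at most $2$.
\end{theorem}

The hypothesis holds if $\omega_1^{L[z]}$ is countable, and it holds for all $z$ under $\mathsf{MA}_{\aleph_1}$. We need a special case of a theorem of Foreman and Magidor~\cite{FM}, whose proof we recall.

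\begin{lemma}
\label{lem:fm}
If $E$ is a thin analytic equivalence relation and $\mathbb P$ is ccc, then every real in a $\mathbb P$-extension is $E$-equivalent to a ground model real.
\end{lemma}

\begin{proof}
Let $\tau$ name a real, let $r\in\mathbb P$, and let $N$ be a countable elementary submodel of a large $H_\theta$ containing all of these objects. Suppose $(r,r)$ forced the left and right values of $\tau$ to be inequivalent. Then a perfect family of mutually $N$-generic filters containing $r$ would contradict thinness. So some $(r_0,r_1)\leq(r,r)$ in $N$ forces these values to be equivalent.

In the ground model, fix an $N$-generic filter $\mathcal G_0$ containing $r_0$. By the ccc, any fully generic $\mathcal G$ containing $r_0$ is also $N$-generic. Choose $\mathcal H$ containing $r_1$ and generic over both $N[\mathcal G]$ and $N[\mathcal G_0]$. Then $\tau^{\mathcal G}\,E\,\tau^{\mathcal H}\,E\,\tau^{\mathcal G_0}$. Thus densely many conditions force the conclusion for $\tau$.
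\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
We use almost disjoint coding~\cite{JS70} to attach a description of each class to a compact subset of it. Present $E$ as the projection of a $\Pi^0_1(z)$ set, with witnesses in $\N^\N$.

\medskip\noindent\textit{The construction.} Work in $L[z]$. There are at most $\aleph_1$ classes; choose representatives $x_\xi$. If the class of $x_\xi$ is countable, let $K_\xi=\{x_\xi\}$, and let $c_\xi$ compute a witness to $xEx_\xi$ for every $x$ in the class. If it is uncountable, the proof of the perfect set theorem gives a continuous injection $k_\xi$ and a continuous map $w_\xi$, both on $\Cantor$, such that $w_\xi(t)$ witnesses $k_\xi(t)\,E\,x_\xi$. Let $K_\xi$ be the range of $k_\xi$, and let $c_\xi$ compute $x_\xi$, $k_\xi$ and $w_\xi$. The compact sets $K_\xi$ are pairwise disjoint.

A condition in $\mathbb P$ is a pair $(U,Z)$ of finite sets $U\subseteq\N\times2^{<\N}$ and $Z\subseteq\{(\xi,n)\mid c_\xi(n)=0\}$. An extension may enlarge both sets, but may not add $(n,\sigma)$ to $U$ if some $(\xi,n)\in Z$ has $[\sigma]\cap K_\xi\neq\0$. This poset is $\sigma$-centered, and in $L[z]$ it has at most $\aleph_1$ maximal antichains. By the hypothesis, there is an $L[z]$-generic filter $\mathcal G$ in $V$.

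Let $U^*$ be the union of the first coordinates of $\mathcal G$. Put $f(y)(n)=1$ if $(n,y{\restriction}l)\in U^*$ for infinitely many $l$, and $f(y)(n)=0$ otherwise. Let $G$ join $x\neq y$ if $y\oplus f(y)$ or $x\oplus f(x)$ computes a real $v$ and witnesses to $xEv$ and $yEv$. This is a Borel graph contained in $E$.

\medskip\noindent\textit{Verification.} Work in $L[z][\mathcal G]$. We claim that $f$ has constant value $c_\xi$ on $K_\xi$. If $c_\xi(n)=0$, it is dense to put $(\xi,n)$ into $Z$. Suppose $c_\xi(n)=1$. Then $K_\xi$ has positive distance from the finitely many $K_{\xi'}$ with $(\xi',n)\in Z$. So for any large $l$ we may add $(n,y{\restriction}l)$ to $U$ for all $y\in K_\xi$ at once. The claim follows by genericity.

Let $xEx'$. By Lemma~\ref{lem:fm}, applied in $L[z]$, both points are equivalent to some $x_\xi$. The stated properties of $c_\xi$, $k_\xi$ and $w_\xi$ are $\Pi^1_1$, so they still hold. In the countable case, put $y=x_\xi$. In the uncountable case, choose $t$ computing witnesses to $xEx_\xi$ and $x'Ex_\xi$, and put $y=k_\xi(t)$. By compactness, $y\oplus c_\xi$ computes $t$, and hence $w_\xi(t)$. In both cases $v=x_\xi$ shows that $y$ is equal or adjacent to each of $x$ and $x'$.

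The statement that any two $E$-equivalent points are within distance $2$ in $G$ is $\Pi^1_2$. By Shoenfield absoluteness, it holds in $V$.
\end{proof}

The hypothesis of Theorem~\ref{thm:thin} cannot be weakened to the one that suffices for $\Fw$.

\begin{proposition}
There is a thin $\Sigma^1_1$ equivalence relation, with all classes uncountable, which is not Borel graphable in $L[r]$ when $r$ is Cohen generic over $L$.
\end{proposition}

\begin{proof}
Let $C_1=\{x\mid x\in L_{\omega_1^x}\}$. By results of Guaspari, Kechris and Sacks (see~\cite{Kec75}), $C_1$ is $\Pi^1_1$, has no perfect subset and is closed under $\equiv_h$, and every constructible real is hyperarithmetic in a member of $C_1$. Modify the relation $E^*$ of Theorem~\ref{thm:hyper} by merging all the fibers over $c\notin D\cap C_1$ into one class. The result is $\Sigma^1_1$. It is thin because each remaining fiber has two classes and $C_1$ has no uncountable analytic subset.

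Suppose it has a Borel graphing in $L[r]$. Apply Lemma~\ref{lem:meager} to the edges within fibers. Like every Borel function in $L[r]$, the resulting function has the form $c\mapsto F(r,c)$ for a Borel function $F$ coded in $L$. Work in $L$. For all $r'$ and $c$, comeager many $K\in\mathcal K$ are free for $M(F(r',c))$. By the Kuratowski--Ulam theorem and uniformization, there is a Borel function $f$ such that, for each $c$, the set $T(f(c))$ is free for $M(F(r',c))$ for comeager many $r'$.

Using the padding, choose $c\in D\cap C_1$ with $f_c=f$. Since $r$ is Cohen generic, the class $T_c$ is free for $M(F(r,c))$ in $L[r]$. As in Theorem~\ref{thm:hyper}, it contains no edge, a contradiction.
\end{proof}

These two results do not give an exact criterion for thin relations.

\begin{question}
In which extensions of $L$ is every thin $\Sigma^1_1$ equivalence relation Borel graphable?
\end{question}


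\appendix

\section{Kumabe--Slaman forcing along a linear order}

Here we define $\Gamma$ and prove Proposition~\ref{prop:join}. For well-founded $I$, part (1) is a variant of the join theorem of Shore and Slaman~\cite{SS}. For ill-founded $I$, it is close to the Posner--Robinson theorem for the hyperjump~\cite{JS21} and to the theorem of Lutz and Siskind on the preservation of admissibility~\cite[Appendix]{AKL}. Related coding results are due to Hathaway~\cite{Hat}. The forcing and its compactness argument are those of Kumabe and Slaman, and the language of labellings is from~\cite{AKL}. We arrange the proof so that it uses no induction along $I$.

\subsection{The forcing notion}

A \term{stem} is a function $s\colon2^{<l}\to\{0,1,\bot\}$ for some $l\in\N$. Let $S$ be the countable set of stems. For a stem $s$ and a finite set $X\subseteq\Cantor$, let $N(s,X)$ be the set of stems $t\supseteq s$ which give the value $\bot$ to every new node lying along a member of $X$.

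If $t\in N(s,X)$, then $N(t,X)\subseteq N(s,X)$. Also $N(s,X)\cap N(s,Y)=N(s,X\cup Y)$. So these sets are a base for a topology on $S$, and those with first coordinate $s$ form a neighborhood base at $s$.

\begin{lemma}
\label{lem:interior}
For $U\subseteq S$, the set $\Int U$ is uniformly arithmetical in $U$. If $s\in\Int U$, then $N(s,X)\subseteq U$ for some finite set $X$ of reals arithmetical in $U$.
\end{lemma}

\begin{proof}
For each $k$, the tuples $(x_1,\ldots,x_k)$ with $N(s,\{x_1,\ldots,x_k\})\subseteq U$ form a $\Pi^0_1(U)$ subset of $(\Cantor)^k$, since each $t\notin U$ imposes a clopen condition. By compactness, the nonemptiness of this set is a $\Pi^0_1(U)$ property of $(s,k)$. If it is nonempty, its leftmost member is computable from the Turing jump of $U$.
\end{proof}

Fix $q$ and $I$. We use propositional formulas built by negation and countable disjunction, with conjunction as an abbreviation. The atoms are $[s]$ for $s\in S$, which stands for $s\subseteq g$, and $[n,e,k]$ for $n\in I$, which stands for $(e,k)\in H_n$. Let $S^q_{e,j,k}$ be the set of stems $s$ such that the $e$th enumeration with oracle $q\oplus s$ lists $(j,k)$ without querying a node outside the domain of $s$. Conditions (a) and (b) in the definition of a ranking of $q\oplus g$ are expressed by
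\[
\theta_{n,e,k}\ =\ \Big(\neg\bigvee_{m<_In}[m,e,k]\Big)\wedge\bigwedge_{j}\Big(\Big(\neg\bigvee_{s\in S^q_{e,j,k}}[s]\Big)\vee\bigvee_{m<_In}[m,e,j]\Big).
\]
Given sets $W_m\subseteq\N^2\times S$, assign subsets of $S$ to formulas by
\begin{align*}
\|[s]\|&=\Int\Cl N(s,\0), & \|[m,e,k]\|&=\{s\mid(e,k,s)\in W_m\},\\
\|\neg\psi\|&=\Int(S\setminus\|\psi\|), & \big\|\textstyle\bigvee_j\psi_j\big\|&=\Int\Cl\textstyle\bigcup_j\|\psi_j\|.
\end{align*}
Now define
\[
\Gamma(q,I_{<n},W_{<n})=\{(e,k,s)\mid s\in\|\theta_{n,e,k}\|\}.
\]
The formulas $\theta_{n,e,k}$ have a fixed finite depth, so $\Gamma$ is arithmetical by Lemma~\ref{lem:interior}. In a forcing hierarchy all values are open, and $\|[n,e,k]\|=\|\theta_{n,e,k}\|$.

\subsection{Coding a ranking}

\begin{proof}[Proof of Proposition~\ref{prop:join}]
(1) Let $\Psi$ be the countable set consisting of the atoms $[n,e,k]$ and all subformulas of the $\theta_{n,e,k}$. For each $\psi\in\Psi$, the sets $\|\psi\|$ and $\|\neg\psi\|$ are arithmetical in $q\oplus W_{\leq n}$ for some $n\in I$. So $a$ is not arithmetical in either of them.

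\medskip\noindent\textit{The construction.} We build a decreasing sequence of sets $N(s,X)$ with $a\notin X$, beginning with $N(\0,\0)$. There are two kinds of step.

To \emph{decide} $\psi\in\Psi$, consider the open sets $\|\neg\psi\|$ and $\|\psi\|$. If $\psi=\bigvee_j\psi_j$, replace the latter by all the sets $\|\psi_j\|$. The union of these sets is dense. So one of them, say $U$, contains some $t\in N(s,X\cup\{a\})$. By Lemma~\ref{lem:interior}, there is a finite set $Y$ with $N(t,Y)\subseteq U$ and $a\notin Y$. Pass to $N(t,X\cup Y)$. This step adds only the value $\bot$ along $a$.

To \emph{code} a bit, choose an initial segment $\sigma$ of $a$ which is outside the domain of $s$ and lies along no member of $X$. This is possible because $a\notin X$. Extend $s$ through the level of $\sigma$, giving $\sigma$ the bit and every other new node the value $\bot$. Keep $X$ unchanged.

Say that a formula is \term{accepted} if some set in the sequence is contained in its value. Let $H_n$ be the set of $(e,k)$ such that $[n,e,k]$ is accepted. We view $H$ as a real indexed by triples $(n,e,k)$, with bit $0$ when $n\notin I$. At stage $i$, decide the $i$th member of $\Psi$ and the atom corresponding to the $i$th bit of $H$, if they exist. That bit is now determined. Code $b(i)$, and then code that bit. The union of the stems is a labelling $g$ with $g(a)=b\oplus H$.

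\medskip\noindent\textit{Verification.} We claim that $\psi\in\Psi$ is true of $(g,H)$ if and only if it is accepted. For the atoms $[n,e,k]$, this is the definition of $H$. For an atom $[s]$, all late sets in the sequence are contained in $N(s,\0)$ if $s\subseteq g$. Otherwise they are disjoint from $N(s,\0)$ and, being open, from its closure. For each $\psi\in\Psi$, exactly one of $\psi$ and $\neg\psi$ is accepted. By the form of the deciding step, a disjunction is accepted exactly when one of its disjuncts is. The claim follows by induction on the finite depth of $\psi$.

The formulas $[n,e,k]$ and $\theta_{n,e,k}$ have the same value, so they have the same truth value. This says that $H$ is a ranking of $q\oplus g$ along $I$.

\medskip
(2) Since $a$ is a $\Pi^1_1(q)$ subset of $\N$, there is a computable sequence of indices $e_i$, which query only $q$, such that $i\in a$ if and only if $0$ is in the well-founded part of $\prec_{e_i}$. Since $a$ is also $\Sigma^1_1(q)$, Theorem~\ref{thm:hyp}(1) bounds the ranks of $0$, for $i\in a$, by some $\xi<\omega_1^q$.

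For these indices each set $S^q_{e_i,j,k}$ is $S$ or $\0$. By induction along the well-founded part of $I$, the value of $[m,e_i,k]$ is $S$ if the rank of $k$ in $\prec_{e_i}$ equals the rank of $m$ in $I$, and is $\0$ otherwise. Let $n$ have rank $\xi$ in $I$. Then $i\in a$ if and only if $\|[m,e_i,0]\|=S$ for some $m\leq_In$. So $a$ is arithmetical in $q\oplus W_{\leq n}$.
\end{proof}

\end{document}
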